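\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Tail asymptotics for the stationary $GI/GI/n$ queue in the Halfin--Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the logarithmic tail asymptotics of the stationary queue length in the Halfin--Whitt regime for renewal arrivals and every service time distribution with finite mean. This proves conjectures of Gamarnik and Mom\v{c}ilovi\'c (finite variance) and of Goldberg and Li (Pareto tails), for which general lower bounds were available only for Poisson arrivals. In both cases the tail itself is determined up to constant factors. Interarrival times of infinite variance are also treated.
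\end{abstract}

\section{Introduction}

Let $\xi$ and $\eta$ be positive random variables with $\E\xi=\E\eta=1$, and let $F$ be the distribution function of $\eta$. We always assume that either
\begin{equation}\label{fv}
\Var\xi<\infty,
\end{equation}
in which case we put $\alpha:=2$, or that, for some $\alpha\in(1,2)$ and $c_\xi>0$,
\begin{equation}\label{ht}
\Prob\{\xi>t\}\sim c_\xi t^{-\alpha},\quad t\to\infty.
\end{equation}
Consider a first-come first-served queue with $n$ servers. Customers arrive at the points $\ldots<S_0\leq0<S_1<\ldots$ of a stationary renewal process with increments distributed as $\xi/\lambda_n$. Their service times $(\eta_k)_{k\in\mathbb{Z}}$ are independent copies of $\eta$, independent of the arrivals. The rates $\lambda_n\in(0,n)$ satisfy
$$\beta_n:=n^{-1/\alpha}(n-\lambda_n)\to\beta\in(0,\infty),\quad n\to\infty.$$
Under \eqref{fv} this is the regime of Halfin and Whitt \cite{HW}. Under \eqref{ht} it is the heavy-tailed counterpart introduced in \cite{HR}.

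If the system is started empty at time $-u$ and $u\to\infty$, the epoch at which customer $k$ enters service increases to a finite limit $B_k$ (Loynes' construction, see Section 2.3 in \cite{BB}). Put
$$Q_n(t):=\sum_k\1_{\{S_k\leq t<B_k+\eta_k\}},\qquad Z_n(t):=\sum_k\1_{\{S_k\leq t<S_k+\eta_k\}}.$$
Thus $Q_n$ is the stationary number of customers in the system, and $Z_n$ is the number of busy servers in the $G/G/\infty$ queue with the same input. We are interested in the behavior, for large $x$, of\footnote{When the queue length converges in distribution regardless of the initial state, the limit is the law of $Q_n(0)$. Weak convergence of $n^{-1/2}(Q_n(0)-n)$ is proved in \cite{AR} for smooth $F$ with a finite moment of order exceeding $3$. We do not use that result.}
\begin{align*}
p_-(x)&:=\liminf_{n\to\infty}\Prob\{Q_n(0)-n>xn^{1/\alpha}\},\\
p_+(x)&:=\limsup_{n\to\infty}\Prob\{Q_n(0)-n>xn^{1/\alpha}\}.
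\end{align*}

Let $N(t)$ count the points in $(0,t]$ of a stationary renewal process with increments distributed as $\eta$. Under \eqref{fv} set $\sigma^2:=\Var\xi+\Var\eta\in[0,\infty]$ and
$$V(t):=t\Var\xi+\Var N(t),\qquad \phi_x(t):=\frac{(x+\beta t)^2}{2V(t)},\qquad I(x):=\inf_{t>0}\phi_x(t).$$
We write $f\asymp g$ if $f/g$ is eventually bounded away from $0$ and $\infty$. Our first result needs no assumption on $F$ other than a finite mean.

\begin{Theorem}\label{main1}
Assume \eqref{fv} and $\sigma^2>0$. Then, as $x\to\infty$, $I(x)\to\infty$ and
\begin{equation}\label{log}
-\log p_-(x)~\sim~-\log p_+(x)~\sim~I(x).
\end{equation}
{\rm (a)} If $\sigma^2<\infty$, then $I(x)\sim2\beta x/\sigma^2$.

\noindent {\rm (b)} If $1-F(t)\sim t^{-\gamma}\ell(t)$ with $\gamma\in(1,2)$ and $\ell$ slowly varying, then
$$I(x)\sim(2-\gamma)\Big(\frac{\gamma-1}{3-\gamma}\Big)^{2-\gamma}\beta^{3-\gamma}\,\frac{x^{\gamma-1}}{\ell(x)}.$$
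\end{Theorem}

The exponent in (a) appears in \cite{HW} for exponential service times. Gamarnik and Mom\v{c}ilovi\'c \cite{GM} obtained it for lattice service times with finite support and conjectured that it is valid in general. Gamarnik and Goldberg \cite{GG} proved the upper bound under moments of order $2+\varepsilon$ and some technical conditions, and the lower bound for Poisson arrivals.

Goldberg and Li \cite{GL} treated (b) with constant $\ell$, again with a lower bound for Poisson arrivals only. They expect the same answer for all $\xi$ of finite variance, `although a proof seems beyond the reach of current techniques', and they leave more general tails of $F$ open. Theorem \ref{main1} answers all these questions.

The logarithms in \eqref{log} can be removed under a mild condition. Put $m(t):=\int_0^t\E(\eta-s)^+\dd s$. The condition is
\begin{equation}\label{R}
\limsup_{t\to\infty}\,tm'(t)/m(t)<1.
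\end{equation}
It holds in what we call the {\it regular case}, in which either $\E\eta^2<\infty$ or $1-F$ is regularly varying with index $-\gamma$, $\gamma\in(1,2]$. Let $X$ be a continuous centered Gaussian process with stationary increments and $\Var X(t)=V(t)$, and put
\begin{equation}\label{M}
M:=\sup_{t\geq0}(X(t)-\beta t).
\end{equation}
Define $\Delta=\Delta(x)$ by $\Delta m(\Delta)=4(m(x))^2$.

\begin{Theorem}\label{main2}
Assume \eqref{fv}, \eqref{R} and $\sigma^2>0$. There is $c>0$ such that
\begin{equation}\label{const}
c\,\Prob\{M\geq x\}\leq p_-(x)\leq p_+(x)\leq\Prob\{M\geq x\},\quad x\geq0.
\end{equation}
In the regular case
\begin{equation}\label{order}
p_\pm(x)\asymp\frac{m(x)}{\Delta(x)}\,e^{-I(x)},\quad x\to\infty.
\end{equation}
If $\E\eta^3<\infty$, then $p_\pm(x)\asymp e^{-2\beta x/\sigma^2}$. If $\E\eta^2<\infty=\E\eta^3$, then $p_\pm(x)=o(e^{-2\beta x/\sigma^2})$.
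\end{Theorem}

The upper bound in \eqref{const} is that of \cite{GG}, obtained there under stronger assumptions. The new point is that it loses only a constant factor. The prefactor in \eqref{order} is of order $1$ when $\E\eta^2<\infty$, and of order $x^{-(2-\gamma)(\gamma-1)/(3-\gamma)}$ in case (b) with constant $\ell$. We do not identify the constants, and we do not know whether \eqref{const} holds without \eqref{R}.

\begin{Theorem}\label{main3}
Assume \eqref{ht} and put $\theta:=(\beta/(c_\xi\alpha\Gamma(-\alpha)))^{1/(\alpha-1)}$. There is $C<\infty$ such that
$$e^{-\theta x-Cm(x)}\leq p_-(x)\leq p_+(x)\leq e^{-\theta x},\quad x\geq1.$$
Hence $-\log p_\pm(x)\sim\theta x$ for every $F$, and $p_\pm(x)\asymp e^{-\theta x}$ if $\E\eta^2<\infty$.
\end{Theorem}

This upper bound is proved in \cite{GL} when $\E\eta^{1+\varepsilon}<\infty$. Its exponent is shown there to be exact for deterministic service times.

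Our method comes from the study of the $G/G/\infty$ queue by Iksanov, Jedidi and Bouzeffour \cite{IJB}. They center each indicator in $Z_n$ by its conditional expectation, which splits the count into a martingale and a renewal shot noise. Suprema are then controlled by moment bounds along a dyadic chain, with monotonicity taking over at the microscopic scale (see also \cite{RR}). We use the splitting twice. Applied to
\begin{equation}\label{deco}
Q_n(t)-Z_n(t)=\sum_k\1_{\{S_k\leq t-\eta_k<B_k\}}
\end{equation}
it leads to a renewal inequality, which is a one-sided version of Reed's equation \cite{Reed}. The renewal function also appears in Reed's description of the transient limit. Solving the inequality bounds $Q_n(0)$ from below by a linear functional of $Z_n$. A second splitting shows that this functional has almost the variance $V$, whether or not the arrivals are Poisson. The chaining argument frees the upper bound from all conditions on $F$.

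Section \ref{bounds} contains a two-sided bound on which all three theorems rest. They are deduced from it in Sections \ref{pr1}, \ref{pr2} and \ref{pr3}. Known facts are stated in the appendix.

\section{A two-sided bound}\label{bounds}

Below, $c$ and $C$ are positive constants which do not depend on $n$ or $x$ and may change from line to line. The function $m$ is nondecreasing and concave, $m(t)\leq t$, $m(1)\geq1/2$, $m(t)=o(t)$ and $m(\infty)=\E\eta^2/2$.

Let $U:=\sum_{j\geq0}F^{*j}$ be the renewal measure and $U(t):=U([0,t])$. For $a\geq0$ and $t,y>0$ put
\begin{align*}
\psi_t(a,y)&:=U([0,t]\cap(a-y,a]),\\
h_t(a)&:=\E\psi_t(a,\eta)=\int_{[0,\,t\wedge a]}(1-F(a-s))U(\dd s).
\end{align*}
The function $h_t$ equals $1$ on $[0,t]$, is nonincreasing and right-continuous, and has integral $U(t)$. Therefore $h_t(a)=\pi_t((a,\infty))$ for a probability measure $\pi_t$ on $(t,\infty)$ with mean $U(t)$. Further,
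\begin{equation}\label{chi}
\chi(t):=U(t)-t=\int_t^\infty h_t(a)\dd a=\int_{[0,\,t]}m'(t-s)U(\dd s)\leq Cm(t\vee1),
\end{equation}
because $m'$ is nonincreasing and $U([s,s+1])\leq U(1)$. The standard formula for the variance of a stationary renewal process (Section 3.5 in \cite{DV}) reads
\begin{equation}\label{varN}
\Var N(t)=2\int_0^t\chi(s)\dd s-t.
\end{equation}
In particular, $\Var N(t)=o(t^2)$.

Let $A_n(a)$ be the number of arrivals in $[-a,0]$ and $\widehat A_n(a):=n^{-1/\alpha}(A_n(a)-\lambda_na)$. By Lemma \ref{arr}, $\widehat A_n$ converges weakly to a L\'evy process $W_\alpha$. If $\alpha<2$, put $X:=W_\alpha$ and $Y(t):=\int W_\alpha(a)\pi_t(\dd a)$. If $\alpha=2$, let $X$ be as in the introduction and let $Y$ be centered Gaussian with
\begin{equation}\label{covY}
\E Y(s)Y(t)=\int_0^\infty\big(\Cov(\psi_s(a,\eta),\psi_t(a,\eta))+h_s(a)h_t(a)\Var\xi\big)\dd a.
\end{equation}
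In both cases $M$ is defined by \eqref{M}.

\begin{Proposition}\label{key}
For each $\varepsilon>0$, $\sup_{t\geq0}(X(t)-\varepsilon t)<\infty$ a.s. For each $x\geq0$ and each finite set $\mathcal T\subset(0,\infty)$,
\begin{equation}\label{two}
\Prob\{\max_{t\in\mathcal T}(Y(t)-\beta U(t))>x\}\leq p_-(x)\leq p_+(x)\leq\Prob\{M\geq x\}.
\end{equation}
\end{Proposition}

We begin with the chaining step. Let $N_1,N_2,\ldots$ be independent copies of $N$, independent of the arrivals, and put $D_n(t):=n^{-1/2}\sum_{i=1}^n(N_i(t)-t)$.

\begin{Lemma}\label{chain}
The processes $D_n$ converge weakly in the $J_1$-topology to a continuous centered Gaussian process with stationary increments and variance $\Var N(t)$. Moreover, $\sup_n\E\sup_{t\leq T}|D_n(t)|=o(T)$ as $T\to\infty$.
\end{Lemma}

\begin{proof}
Let $l\leq1$. We have $\Prob\{N(l)\geq1\}\leq l$, and the number of renewals within unit time after the first one has finite moments of all orders. Hence $\E(N(l))^4\leq Cl$, and
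$$\E(D_n(t+l)-D_n(t))^4\leq C(l^2+l/n)\leq Cl^2,\quad 1/n\leq l\leq1.$$
Choose $j_n$ with $2^{-j_n}\geq1/n>2^{-j_n-1}$ and set
$$H_j:=\max_{1\leq k\leq2^j}|D_n(k2^{-j})-D_n((k-1)2^{-j})|.$$
Then $\|H_j\|_4\leq C2^{-j/4}$ for $j\leq j_n$. Since $D_n(t)+t\sqrt n$ is nondecreasing, $D_n(t)$ is within $H_{j_n}+2n^{-1/2}$ of its value at the preceding point of the finest grid. Chaining gives, for $0\leq i\leq j_n$,
$$\Big\|\sup_{s,t\leq1,\,|t-s|\leq2^{-i}}|D_n(t)-D_n(s)|\Big\|_4\leq4\sum_{j=i}^{j_n}\|H_j\|_4+\frac4{\sqrt n}\leq C2^{-i/4}+\frac4{\sqrt n}.$$
As $D_n$ has stationary increments, the sequence is tight and its limit points are continuous (Theorem 15.5 in \cite{Bill}). The finite-dimensional distributions converge by the central limit theorem.

The case $i=0$ shows that $\|\sup_{t\leq b}|D_n(t)|\|_4\leq Cb$ for $b\in\mathbb N$. Cutting $[0,T]$ into blocks of length $b$ we get
$$\E\sup_{t\leq T}|D_n(t)|\leq\frac Tb(\Var N(b))^{1/2}+Cb\Big(\frac Tb+1\Big)^{1/4}.$$
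Divide by $T$, let $T\to\infty$ and then $b\to\infty$.
\end{proof}

Denote by $q_n(t):=\sum_k\1_{\{S_k\leq t<B_k\}}$ the number of waiting customers. At most $n$ customers are in service, so $q_n\geq Q_n-n$.

\medskip
\noindent{\sc Proof of the upper bound in \eqref{two}}. Put $X_n:=\widehat A_n-n^{1/2-1/\alpha}D_n$. By Lemma \ref{comp}, $n^{-1/\alpha}q_n(0)$ is stochastically dominated by $\sup_{t\geq0}(X_n(t)-\beta_nt)$. By Lemmas \ref{chain} and \ref{arr}, $X_n$ converges weakly to $X$ in the $M_1$-topology, and $\E\sup_{t\leq T}X_n(t)\leq g(T)$ for all large $n$ and all $T\geq1$, where $g(T)=o(T)$.

The variables
$$\zeta_j:=\sup_{0\leq v\leq T}\big(X_n((j-1)T+v)-X_n((j-1)T)\big),\quad j\in\mathbb N,$$
form a nonnegative stationary sequence. For $t\geq T$ we have $X_n(t)\leq\zeta_1+\ldots+\zeta_{\lceil t/T\rceil}$ and $\lceil t/T\rceil\leq2t/T$. The maximal ergodic inequality yields
\begin{equation}\label{hopf}
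\Prob\{X_n(t)>\varepsilon t\text{ for some }t\geq T\}\leq2g(T)/(\varepsilon T).
\end{equation}
By Fatou's lemma $\E\sup_{t\leq T}X(t)\leq g(T)$, so \eqref{hopf} holds for $X$ too. This proves the first claim of the proposition. Using \eqref{hopf} with $\varepsilon=\beta_n$ and weak convergence of the supremum over $[0,T]$, and then letting $T\to\infty$, we obtain
\begin{equation}\label{up}
p_+(x)\leq\limsup_{n\to\infty}\Prob\{q_n(0)>xn^{1/\alpha}\}\leq\Prob\{M\geq x\}.
\end{equation}

\noindent{\sc Proof of the lower bound in \eqref{two}}. Let $T:=\max\mathcal T$, fix $\delta>0$ and put $K:=\lceil\delta n\rceil$. Since $\E q_n(0)$ may be infinite, we center only a part of \eqref{deco}. Set $B_k^*:=S_k\vee B_{k-K}$. The sequence $(B_k)$ is nondecreasing, and $B^*_k\leq v<B_k$ means that at time $v$ customer $k$ is among the first $K$ in the line. Thus
$$\sum_k\1_{\{B_k^*\leq v<B_k\}}=q_n(v)\wedge K.$$
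From \eqref{deco} and $B_k^*\geq S_k$ we infer
\begin{equation}\label{ineq}
Q_n(t)\geq Z_n(t)+\int(q_n(t-s)\wedge K)F(\dd s)+R_n(t),
\end{equation}
where
$$R_n(t):=\sum_k\big(\1_{\{B_k^*\leq t-\eta_k<B_k\}}-(F(t-B_k^*)-F(t-B_k))\big).$$
Both $B_k$ and $B_k^*$ are determined by the arrivals and by $(\eta_j)_{j<k}$. So the summands are martingale differences. Their conditional variances add up to at most the integral in \eqref{ineq}, whence $\E(R_n(t))^2\leq K$.

Let $G_n$ be the event that $q_n\leq K$ throughout $[-T,0]$. By \eqref{up} and stationarity, $q_n(v)/n\to0$ in probability at each of the finitely many points $v$ of a grid with mesh $\delta/2$. Between grid points $q_n$ grows by at most the number of arrivals, which is less than $3\delta n/4$ with probability tending to one. Hence $\Prob(G_n)\to1$.

Fix $t\in\mathcal T$. On $G_n$ the function $f(v):=Q_n(v-t)-n$ is bounded on $[0,t]$. Discard $s>v$ in \eqref{ineq} and use $q_n\geq Q_n-n$ to get
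$$f(v)\geq Z_n(v-t)-n+R_n(v-t)+\int_{[0,\,v]}f(v-s)F(\dd s),\quad 0\leq v\leq t.$$
We iterate this inequality. Since $F^{*j}([0,t])\to0$ as $j\to\infty$, the result is that on $G_n$, for all $t\in\mathcal T$,
\begin{equation}\label{lin}
\frac{Q_n(0)-n}{n^{1/\alpha}}\geq Y_n(t)-\beta_nU(t)-n^{-1/\alpha}\int_{[0,\,T]}|R_n(-s)|U(\dd s),
\end{equation}
where $Y_n(t):=n^{-1/\alpha}\int_{[0,\,t]}(Z_n(-s)-\lambda_n)U(\dd s)$. The last term of \eqref{lin} has mean at most $U(T)(\delta+1/n)^{1/2}$. We shall check that
\begin{equation}\label{clt}
(Y_n(t))_{t\in\mathcal T}\Rightarrow(Y(t))_{t\in\mathcal T},\quad n\to\infty.
\end{equation}
Then, for each $\varepsilon>0$,
$$p_-(x)\geq\Prob\{\max_{t\in\mathcal T}(Y(t)-\beta U(t))>x+\varepsilon\}-U(T)\delta^{1/2}/\varepsilon,$$
and the lower bound follows on letting $\delta\to0$ and then $\varepsilon\to0$.

\medskip
\noindent{\sc Proof of \eqref{clt}}. Customer $k\leq0$ contributes $\psi_t(-S_k,\eta_k)$ to the integral $\int_{[0,t]}Z_n(-s)U(\dd s)$. Centering this contribution conditionally on the arrivals, and recalling that $h_t$ is the tail of $\pi_t$, we have a.s.
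\begin{equation}\label{deco2}
Y_n(t)=n^{-1/\alpha}\sum_{k\leq0}\big(\psi_t(-S_k,\eta_k)-h_t(-S_k)\big)+\int\widehat A_n(a)\pi_t(\dd a).
\end{equation}
The integrals converge in distribution to $\int W_\alpha(a)\pi_t(\dd a)$, jointly in $t\in\mathcal T$. Indeed, over a bounded range of $a$ this follows from $M_1$-convergence, because $W_\alpha$ has no fixed discontinuities. The rest is uniformly small in mean, because $\E|\widehat A_n(a)|\leq C(1+a)$ and $\pi_t$ has a finite mean. For $\alpha=2$ the limit is Gaussian with covariance $\Var\xi\int h_sh_t$.

Given the arrivals, the terms of the sum in \eqref{deco2} are independent, centered and bounded by $U(T)$. The conditional covariance of the sums for $s$ and $t$ is $\sum_{k\leq0}w(-S_k)$, where $w(a):=\Cov(\psi_s(a,\eta),\psi_t(a,\eta))$ satisfies $|w|\leq U(T)h_T$. For every integrable $w$,
$$n^{-1}\sum_{k\leq0}w(-S_k)\to\int_0^\infty w(a)\dd a\quad\text{in }L_1.$$
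This is clear for step functions, and it extends because $\E\sum_{k\leq0}|w(-S_k)|=\lambda_n\int|w|$. Consequently, the first term in \eqref{deco2} vanishes in the limit if $\alpha<2$. If $\alpha=2$, Lindeberg's theorem shows that its conditional characteristic function converges in probability to that of a centered Gaussian vector with covariances $\int w$. The two terms in \eqref{deco2} are then asymptotically independent, which gives \eqref{covY}. Proposition \ref{key} is proved.

\section{Proof of Theorem \ref{main1}}\label{pr1}

In this section and the next we assume \eqref{fv} and $\sigma^2>0$, and $\overline\Phi$ is the standard normal tail. Put
$$V_*(t):=\Var Y(t),\qquad V_0(t):=(\Var\xi-1)t+2\int_0^tm(s)\dd s.$$

\begin{Lemma}\label{var}
For $t\geq1$ and $0\leq s\leq t$,
\begin{gather}
-1/4\leq V_*(t)-V(t)\leq C(m(t))^2,\label{v1}\\
0\leq V(t)-V_0(t)\leq C(m(t))^2.\label{v2}
\end{gather}
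Also, $|V(t)-V(s)|\leq C(t-s)m(t\vee1)$ whenever $0\leq s\leq t$, and $V(t)\asymp tm(t)$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
By Fubini's theorem and \eqref{chi},
\begin{align*}
\int_0^\infty\E(\psi_t(a,\eta))^2\dd a&=\iint_{[0,\,t]^2}m'(|s-v|)U(\dd s)U(\dd v)\\
&=2\int_{[0,\,t]}\chi(s)U(\dd s)-\sum_{s\leq t}(U(\{s\}))^2.
\end{align*}
With $\chi(0-):=0$ we have $U(\dd s)=\dd s+\dd\chi(s)$. So integration by parts turns the right-hand side into $2\int_0^t\chi(s)\dd s+(\chi(t))^2$. Now \eqref{covY} and \eqref{varN} give the identity
$$V_*(t)=V(t)+(\chi(t))^2+(\Var\xi-1)\int_t^\infty(h_t(a))^2\dd a.$$
The last integral lies in $[0,\chi(t)]$, and \eqref{v1} follows from \eqref{chi}.

Integrating \eqref{chi} we find
$$\int_0^t\chi(s)\dd s=\int_0^tU(s)m'(t-s)\dd s=\int_0^tm(s)\dd s+\int_0^t\chi(s)m'(t-s)\dd s,$$
which implies \eqref{v2}. The bound on the increments of $V$ is immediate from \eqref{varN} and \eqref{chi}. By \eqref{v2}, $V(t)\sim\sigma^2t$ if $\sigma^2<\infty$, and $V(t)\sim2\int_0^tm(s)\dd s$ otherwise. In both cases $V(t)\asymp tm(t)$.
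\end{proof}

\noindent{\sc Proof of \eqref{log}}. Since $V$ is locally bounded and $V(t)=o(t^2)$, we have $I(x)\to\infty$.

The process $X_x(t):=X(t)/(x+\beta t)$ has variance $1/(2\phi_x(t))$, and $M\geq x$ implies $\sup X_x\geq1$. For $\varepsilon\in(0,1)$, the first claim of Proposition \ref{key} shows that $\Prob\{\sup X_x\leq\varepsilon\}\geq1/2$ for large $x$. By Lemma \ref{gauss}(i), for such $x$ and any nonempty $E\subset(0,\infty)$,
\begin{equation}\label{borell}
\Prob\{\sup_{t\in E}X_x(t)\geq1\}\leq\exp\big(-(1-\varepsilon)^2\inf_{t\in E}\phi_x(t)\big).
\end{equation}
Hence $-\log p_+(x)\geq(1-o(1))I(x)$.

Conversely, choose $t_x$ with $\phi_x(t_x)\leq I(x)+1$. We have $I(x)\leq\phi_x(x)\leq Cx$, whereas $\phi_x\geq cx^2$ on any given bounded interval. So $t_x\to\infty$, and therefore $U(t_x)\sim t_x$ and $V(t_x)\to\infty$. By \eqref{two} with $\mathcal T=\{t_x\}$ and by \eqref{v1},
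$$p_-(x)\geq\overline\Phi\Big(\frac{x+\beta U(t_x)}{(V(t_x)-1/4)^{1/2}}\Big)=e^{-(1+o(1))I(x)}.$$
This proves \eqref{log}.

\medskip
It remains to evaluate $I$. In the regular case put $p:=1$ if $\E\eta^2<\infty$ and $p:=3-\gamma$ otherwise. Under \eqref{R} there is $\rho\in(0,1)$ such that $tm'(t)\leq(1-\rho)m(t)$ for all $t\geq1$. Consequently,
\begin{equation}\label{growth}
m(t)\leq(t/s)^{1-\rho}m(s)\quad\text{and}\quad\E(\eta\wedge t)^2\geq2\rho m(t),\quad1\leq s\leq t,
\end{equation}
the second inequality because $\E(\eta\wedge t)^2=2(m(t)-tm'(t))$.

\begin{Lemma}\label{shape}
Assume \eqref{R}. Fix $L$ large enough and put $J:=[x/L,Lx]$. For large $x$, $\phi_x\geq8I(x)$ outside $J$. Uniformly in $t\in J$,
\begin{equation}\label{onJ}
\phi_x(t)\asymp I(x)\asymp\frac x{m(x)},\qquad\phi_x(t)=\frac{(x+\beta t)^2}{2V_0(t)}+O(1).
\end{equation}
In the regular case
\begin{equation}\label{Iasym}
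I(x)\sim\frac{2\beta^p}{p^p(2-p)^{2-p}}\,\frac{x^2}{V(x)},
\end{equation}
and there is $t^*=t^*(x)\sim px/(\beta(2-p))$ such that, for $t\in J$,
\begin{equation}\label{quad}
cI(x)\frac{(t-t^*)^2}{x^2}-C\leq\phi_x(t)-I(x)\leq CI(x)\frac{(t-t^*)^2}{x^2}+C.
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma \ref{var}, $I(x)\leq\phi_x(x)\leq Cx/m(x)$. By the same lemma and \eqref{growth}, $\phi_x(t)\geq cLx/m(x)$ for $t\leq x/L$ and $\phi_x(t)\geq cL^\rho x/m(x)$ for $t\geq Lx$. These constants do not depend on $L$, which gives the first claim. On $J$ we have $V(t)\asymp xm(x)$ and $V(t)/V_0(t)=1+O(m(x)/x)$, whence \eqref{onJ}.

In the regular case $tV_0'(t)/V_0(t)\to p$ and $t^2V_0''(t)/V_0(t)\to p(p-1)$. If $\E\eta^2<\infty$, this is because $V_0'(t)\to\sigma^2$ and $tm'(t)\to0$. Otherwise it follows from Karamata's theorem (Propositions 1.5.8--1.5.10 in \cite{BGT}). Thus
$$\frac{(1+\beta y)^2V_0(x)}{V_0(xy)}\to(1+\beta y)^2y^{-p},\quad x\to\infty,$$
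uniformly in $y\in[1/L,L]$, together with two derivatives. The limit has a single critical point $y=p/(\beta(2-p))$. It is a nondegenerate minimum with value $4\beta^pp^{-p}(2-p)^{p-2}$, and it lies in $(1/L,L)$ for large $L$. Let $t^*$ minimize $(x+\beta t)^2/V_0(t)$ over $J$. Then \eqref{Iasym} and \eqref{quad} follow from \eqref{onJ}.
\end{proof}

Part (a) of Theorem \ref{main1} is \eqref{Iasym} with $p=1$ and $V(x)\sim\sigma^2x$. Part (b) is \eqref{Iasym} with $p=3-\gamma$ and
$$V(x)\sim2\int_0^xm(s)\dd s\sim\frac{2x^{3-\gamma}\ell(x)}{(\gamma-1)(2-\gamma)(3-\gamma)}.$$

\section{Proof of Theorem \ref{main2}}\label{pr2}

We compare the two ends of \eqref{two} with one and the same sum, in the manner of Pickands' double sum method \cite{Pit}. The lower bound requires the following estimate.

\begin{Lemma}\label{incr}
Under \eqref{R} there is $l_0$ such that $\Var(Y(s+l)-Y(s))\geq clm(l)$ for all $s>0$ and $l\geq l_0$.
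\end{Lemma}

\begin{proof}
Put $t:=s+l$, $\psi:=\psi_t-\psi_s$ and
$$\Psi(y):=\int_s^t\psi(a,y)\dd a=\int_{(s,\,t]}(y\wedge(t-v))U(\dd v),\quad y\geq0.$$
Blackwell's theorem, lattice or not, implies that $U((s,s+l/2])\geq cl$ for all $s>0$ and all large $l$. Hence
$$\Psi(y')-\Psi(y)\geq cl\big(y'\wedge(l/2)-y\wedge(l/2)\big),\quad0\leq y\leq y'.$$
Restrict the integral in \eqref{covY} to $(s,t]$ and apply the Cauchy--Schwarz inequality. With $\eta':=\eta\wedge(l/2)$ this gives
\begin{align*}
\Var(Y(t)-Y(s))&\geq l^{-1}\big(\Var\Psi(\eta)+(\E\Psi(\eta))^2\Var\xi\big)\\
&\geq cl\big(\Var\eta'+(\E\eta')^2\Var\xi\big).
\end{align*}
Since $\sigma^2>0$, the last bracket is at least $c\,\E(\eta')^2$ for large $l$. By \eqref{growth}, $\E(\eta')^2\geq2\rho m(l/2)\geq\rho m(l)$.
\end{proof}

Let $x$ be large and write $\mu:=m(x)$. We have $\Delta\leq x$ because $\mu=o(x)$. Concavity of $m$ and $m(t)\leq t$ give $\Delta^2\mu/x\leq\Delta m(\Delta)\leq\Delta^2$, that is,
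\begin{equation}\label{Delta}
1\leq2\mu\leq\Delta\leq2(x\mu)^{1/2}=o(x).
\end{equation}
Split the interval $J$ of Lemma \ref{shape} into consecutive closed intervals $J_k$ whose lengths lie between $\Delta$ and $2\Delta$. Let $t_k$ minimize $\phi_x$ over $J_k$, and put
$$u_k:=(2\phi_x(t_k))^{1/2},\qquad\Sigma:=\sum_k\overline\Phi(u_k).$$
By \eqref{onJ}, $u_k^2\asymp x/\mu$ uniformly in $k$. We claim that
\begin{equation}\label{S1}
\Prob\{M\geq x\}\leq C\Sigma
\end{equation}
and
\begin{equation}\label{S2}
p_-(x)\geq c\Sigma.
\end{equation}
Together with \eqref{two}, these prove \eqref{const} for large $x$. The remaining $x$ are covered by monotonicity of $p_-$.

\medskip
\noindent{\sc Proof of \eqref{S1}}. By \eqref{borell} with $\varepsilon=1/2$, the times outside $J$ contribute at most $e^{-2I(x)}$. This is $o(\Sigma)$, since $\Sigma\geq\overline\Phi((2I(x))^{1/2})$.

Put $\widetilde X(t):=X(t)/(V(t))^{1/2}$. For $s,t\in J_k$, Lemma \ref{var} yields
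$$\E(\widetilde X(t)-\widetilde X(s))^2\leq\frac{V(|t-s|)}{(V(s)V(t))^{1/2}}\leq\frac{C|t-s|m(\Delta)}{x\mu}\leq\frac{C|t-s|}{\Delta u_k^2}.$$
If $X(t)\geq x+\beta t$ for some $t\in J_k$, then $\max_{J_k}\widetilde X\geq u_k$. By Lemma \ref{gauss}(ii) this has probability at most $C\overline\Phi(u_k)$. Summation over $k$ gives \eqref{S1}.

\medskip
\noindent{\sc Proof of \eqref{S2}}. Let $E_k:=\{Y(t_k)>x+\beta U(t_k)\}$, so that $\Prob(E_k)=\overline\Phi(w_k)$ with $w_k:=(x+\beta U(t_k))/(V_*(t_k))^{1/2}$. By \eqref{chi} and \eqref{v1},
$$w_k^2=u_k^2(1+O(\mu/x))=u_k^2+O(1).$$
Thus $\Prob(E_k)\asymp\overline\Phi(u_k)$ uniformly in $k$.

Take $s<t$ in $J$ with $l:=t-s\geq\Delta\vee l_0$ and $l\leq\varepsilon x$, where $\varepsilon\in(0,1)$. Lemma \ref{var} and \eqref{Delta} give $|V_*(t)-V_*(s)|\leq C(l\mu+\mu^2)\leq Cl\mu$. So, by \eqref{growth},
$$d^2:=\big((V_*(t))^{1/2}-(V_*(s))^{1/2}\big)^2\leq Cl^2\mu/x\leq C\varepsilon^\rho lm(l).$$
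Fix $\varepsilon$ so small that this is at most half of the lower bound in Lemma \ref{incr}. The correlation $r$ of $Y(s)$ and $Y(t)$ then satisfies
$$2(1-r)=\frac{\Var(Y(t)-Y(s))-d^2}{(V_*(s)V_*(t))^{1/2}}\geq\frac{clm(l)}{x\mu}\geq c\,\frac l\Delta\,\frac\mu x.$$
By Lemma \ref{gauss}(iii), whenever $\Delta\vee l_0\leq|t_j-t_k|\leq\varepsilon x$,
\begin{equation}\label{pair}
\Prob(E_j\cap E_k)\leq(\Prob(E_j)+\Prob(E_k))\,e^{-c|t_j-t_k|/\Delta}.
\end{equation}

Let $b\geq l_0+2$ be an integer. Partition the indices $k$ into a number of sets which is bounded in $x$, in such a way that within each set the indices are congruent modulo $b$ and the points $t_k$ are within $\varepsilon x$ of each other. One of these sets, say $\mathcal K$, carries a fixed positive fraction of $\Sigma$. For distinct $j,k\in\mathcal K$ we have $|t_j-t_k|\geq(|j-k|-1)\Delta$. The constant in \eqref{pair} does not depend on $b$, so we can fix $b$ so large that
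$$\sum_{j,k\in\mathcal K,\,j<k}\Prob(E_j\cap E_k)\leq\frac12\sum_{k\in\mathcal K}\Prob(E_k).$$
Bonferroni's inequality and \eqref{two} with $\mathcal T=\{t_k:k\in\mathcal K\}$ now prove \eqref{S2}.

\medskip
\noindent{\sc Proof of \eqref{order}}. We know that $p_\pm(x)\asymp\Sigma\asymp(I(x))^{-1/2}\sum_ke^{-\phi_x(t_k)}$. By \eqref{quad}, the terms of this sum have Gaussian decay around $t^*$ on the scale $x/(I(x))^{1/2}\asymp(x\mu)^{1/2}$. By \eqref{Delta}, the spacing $\Delta$ is at most of this order. Therefore
$$\Sigma\asymp\frac x{\Delta I(x)}\,e^{-I(x)}\asymp\frac\mu\Delta\,e^{-I(x)}.$$

Finally, let $\E\eta^2<\infty$. Then $\mu\asymp\Delta\asymp1$ and $V_0(t)=\sigma^2t-\kappa(t)$, where
$$\kappa(t):=\int_0^t\E((\eta-s)^+)^2\dd s~\uparrow~\E\eta^3/3,\quad t\to\infty.$$
The function $(x+\beta t)^2/(2\sigma^2t)$ attains its minimum $2\beta x/\sigma^2$ at $t=x/\beta$. So \eqref{onJ} gives
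$$c\kappa(x/L)-C\leq I(x)-2\beta x/\sigma^2\leq C\kappa(x/\beta)+C,$$
and the last two assertions of Theorem \ref{main2} follow from \eqref{order}.

\section{Proof of Theorem \ref{main3}}\label{pr3}

The L\'evy process $\Lambda(t):=W_\alpha(t)-\beta t$ has no positive jumps. By Lemma \ref{arr} and the choice of $\theta$, $e^{\theta\Lambda(t)}$ is a martingale. Under the corresponding tilted measure $\widetilde\Prob$, $\Lambda$ is a L\'evy process with mean $(\alpha-1)\beta>0$ per unit time. If $\tau$ is the time at which $\Lambda$ first reaches $y>0$, then $\Lambda(\tau)=y$ on $\{\tau<\infty\}$, and
\begin{equation}\label{tilt}
\Prob\{\tau\leq T\}=e^{-\theta y}\,\widetilde\Prob\{\tau\leq T\},\quad T>0.
\end{equation}
Letting $T\to\infty$ we get $\Prob\{M\geq y\}=e^{-\theta y}$. The upper bound thus follows from \eqref{two}.

For the lower bound take $T:=2x/((\alpha-1)\beta)$ and $y:=x+C_1m(x)$, with $C_1$ to be chosen. Since $y\sim x$, the law of large numbers under $\widetilde\Prob$ and \eqref{tilt} show that $\Prob\{\tau\leq T\}\geq e^{-\theta y}/2$ for large $x$. On $\{\tau\leq T\}$ put $j:=\lceil\tau\rceil$. As $\pi_j$ is a probability measure on $(j,\infty)$ with mean $U(j)$,
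$$Y(j)-\beta U(j)=\int\Lambda(a)\pi_j(\dd a)=y+\int(\Lambda(a)-\Lambda(\tau))\pi_j(\dd a).$$
We have $\E|\Lambda(v)|\leq C(1+v)$. By the strong Markov property and \eqref{chi}, the conditional mean of the modulus of the last integral, given the past up to $\tau$, is at most
$$C(2+\chi(j))\leq C_2m(x),$$
where $C_2$ does not depend on $C_1$. With $C_1:=2C_2$, the event $Y(j)-\beta U(j)>x$ therefore has conditional probability at least $1/2$. Applying \eqref{two} with $\mathcal T=\{1,\ldots,\lceil T\rceil\}$ we obtain $p_-(x)\geq e^{-\theta y}/4$ for large $x$. Since $p_-$ is nonincreasing and $m(x)\geq1/2$ for $x\geq1$, the stated bound follows for all $x\geq1$.

\section{Appendix}

The first lemma is the comparison of Gamarnik and Goldberg \cite{GG}. We recall their argument to show that it needs no extra assumptions.

\begin{Lemma}\label{comp}
The variable $q_n(0)$ is stochastically dominated by $\sup_{t\geq0}(A_n(t)-\sum_{i=1}^nN_i(t))$.
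\end{Lemma}

\begin{proof}
Attach to the servers independent stationary renewal processes on the line with increments distributed as $\eta$. Admit only the customers who arrive after $-u$. At each of its epochs a server takes the first waiting customer, if there is one, and serves that customer until its next epoch. Each gap between epochs is independent of everything that decided its assignment. So the resulting service times are independent copies of $\eta$, independent of the arrivals.

In this schedule customers start in order of arrival and at most $n$ are served at a time. By induction, nobody starts earlier than in the first-come first-served queue with the same data. The number waiting at time $0$ is the maximum over $t\leq u$ of the number of arrivals minus the number of epochs in $(-t,0]$. Reverse time and let $u\to\infty$.
\end{proof}

\begin{Lemma}\label{arr}
The processes $\widehat A_n$ converge weakly in the $M_1$-topology to a L\'evy process $W_\alpha$. Here $W_2$ is a Brownian motion with variance parameter $\Var\xi$. For $\alpha<2$, $W_\alpha$ is stable without positive jumps, and $\E e^{zW_\alpha(t)}=\exp(tc_\xi\alpha\Gamma(-\alpha)z^\alpha)$ for $z\geq0$. For large $n$, all $T\geq1$ and all $a\geq0$,
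$$\E\sup_{t\leq T}\widehat A_n(t)\leq CT^{1/\alpha},\qquad\E|\widehat A_n(a)|\leq C(1+a).$$
\end{Lemma}

\begin{proof}
For the convergence see Section 7.3 in \cite{Whitt}; an a.s.\ finite delay does not affect it. Let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$ and $\nu:=\inf\{k:\xi_1+\ldots+\xi_k>u\}$, where $u:=\lambda_nT$. The variable $\sup_{t\leq T}(A_n(t)-\lambda_nt)$ is stochastically dominated by $1+\max_{0\leq k\leq\nu}\sum_{i\leq k}(1-\xi_i)$. Truncate the $\xi_i$ at $b:=u^{1/\alpha}$. By Doob's inequality and Wald's identities the mean of the maximum is at most
$$2\big(\E\nu\,\E(\xi\wedge b)^2\big)^{1/2}+\E\nu\,\E(\xi-b)^+\leq Cu^{1/\alpha}.$$
This is the first bound. The second follows because $\E\widehat A_n(a)=0$.
\end{proof}

\begin{Lemma}\label{gauss}
Let $G$ be a continuous centered Gaussian process.

\noindent{\rm (i)} If $\Var G(t)\leq s^2$ for all $t$ and $\Prob\{\sup G\leq a\}\geq1/2$, then $\Prob\{\sup G\geq a+u\}\leq e^{-u^2/(2s^2)}$ for $u>0$.

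\noindent{\rm (ii)} If $\Var G(t)=1$ and $\E(G(t)-G(s))^2\leq b|t-s|/u^2$ on $[0,1]$, where $u\geq1\vee\sqrt b$, then $\Prob\{\max_{[0,1]}G\geq u\}\leq C(b)\overline\Phi(u)$.

\noindent{\rm (iii)} If $G_1$, $G_2$ are jointly Gaussian and standard with correlation $r$, and $w'\geq w>0$, then $\Prob\{G_1>w,G_2>w'\}\leq\overline\Phi(w)e^{-w^2(1-r)/4}$.
\end{Lemma}

\begin{proof}
Part (i) is the Gaussian isoperimetric inequality, see Section 12 in \cite{Lif}. In (ii) the correlation of $G$ is at least $e^{-b|t-s|/u^2}$. By Slepian's lemma we may replace $G(t)$ with $e^{-v}W(e^{2v})$, where $v=bt/u^2$ and $W$ is a standard Brownian motion. The reflection principle then gives the bound $2\overline\Phi(ue^{-b/u^2})\leq C(b)\overline\Phi(u)$. In (iii) the probability is at most $\Prob\{G_1+G_2>2w\}$, and $e^{z^2/2}\overline\Phi(z)$ decreases in $z$.
\end{proof}

\end{document}
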